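# Sound in a thin moving fluid: the well-posedness conjecture and the range of validity of the quasi-1D model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet-Ben Dhia, Duruflé and Joly derived a quasi-1D model for sound in a thin sheared flow. They conjectured that it is well posed whenever it has no unstable mode, and Joly and Weder proved this for two classes of profiles. We disprove the conjecture with a smooth, strictly increasing profile, and find the sharp statements that replace it. The conjecture holds for every bounded profile if the data are of Gevrey class 2. It holds in Sobolev spaces if the profile is piecewise of Gevrey class 2 and has no flat point. In neither statement can the exponent 2 be increased.

We then decide when the model describes the linearized Euler equations. For a profile with nonvanishing curvature, the thin-duct limit holds in Sobolev spaces if and only if the velocity varies by at most the speed of sound. Above this threshold every such flow, including plane Poiseuille flow, is linearly unstable, although its quasi-1D model remains well posed.

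## 1. Introduction

Let $I=(-1,1)$ and $\langle g\rangle=\frac12\int_I g\,dy$. Let $M\in L^\infty(I)$ be a real velocity profile, in units of the sound speed, with essential infimum $M_-$ and essential supremum $M_+$. Put $\mathcal D=\partial_t+M(y)\partial_x$.

In a duct of half-width $\varepsilon$, the linearized Euler equations in Galbrun's form become, after rescaling,

$$
\mathcal D^2u_\varepsilon+\partial_xp_\varepsilon=0,\qquad
\varepsilon^2\mathcal D^2v_\varepsilon+\partial_yp_\varepsilon=0,\qquad
p_\varepsilon=-\partial_xu_\varepsilon-\partial_yv_\varepsilon, \tag{1.1}
$$

on $\mathbb R\times I$, with $v_\varepsilon=0$ at $y=\pm1$. The formal limit $\varepsilon\to0$ is the model of [3, 9]:

$$
\mathcal D^2u=\partial_x^2\langle u\rangle,\qquad (u,\partial_tu)|_{t=0}=(u^0,u^1). \tag{1.2}
$$

Its dispersion function is

$$
D(z)=1-\langle (M-z)^{-2}\rangle=1-\int\frac{d\mu(v)}{(v-z)^2},
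$$

where $\mu$ is the image of $dy/2$ under $M$. Following [9], we call $M$ **stable** if $D$ has no nonreal zero.

Write $\mathcal H^s=H^s(\mathbb R_x;L^2(I))$. We call (1.2) **weakly well posed** if, for some $N$, its solution operator is bounded from $\mathcal H^{s+N}\times\mathcal H^{s+N}$ to $\mathcal H^s$, locally uniformly in time.

### Previous results

Stability is necessary for weak well-posedness [3]. The conjecture, stated in [9, §§1 and 3.2], is that it is also sufficient. Joly and Weder [9] proved this in two cases:

* $M\in C^{3,\gamma}$, and neither $M'$ nor $M''$ vanishes;
* $M$ is continuous, strictly monotone and piecewise linear, and the zeros of $D$ are simple.

The model was validated numerically in [10]. I know of no earlier proof or disproof of the conjecture, or of the convergence of (1.1) to (1.2) in Sobolev spaces.

For the related incompressible hydrostatic equations, the ill-posedness theorems of Renardy [14] and Han-Kwan and Nguyen [8] start from an unstable mode. Grenier [7] and Brenier [6] justified the incompressible thin limit for convex profiles, with no restriction on their size. For the incompressible Euler equations, Li, Ren, Wang and Zhang [11] recently obtained linear growth from multiple embedded eigenvalues, without unstable modes.

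For compressible and shallow-water flows, sufficient conditions for stability that combine convexity with subsonic speed go back to Blumen [2] and Ripa [16]. Instability through acoustic critical layers has been studied asymptotically and numerically [1, 15]. Unstable modes have been constructed rigorously for supersonic boundary layers [13] and for unbounded shear layers [17].

### New results

A smooth function on a compact interval is in the Gevrey class $G^s$ if $|f^{(n)}|\le C^{n+1}n!^s$ for all $n$. These classes are closed under products, composition and inversion of diffeomorphisms. Define $g_\sigma$ by

$$
\hat g_\sigma(k)=\exp\big(-(1+k^2)^{1/(2\sigma)}\big).
$$

It is a real Schwartz function of Gevrey class $\sigma$. Below, $\|\cdot\|$ is the $L^2$ norm in $y$ or the corresponding operator norm.

**Theorem 1 (the conjecture is false).** *Let $\lambda>0$. Arbitrarily close in $C^1$ to the Couette profile $\lambda y$, there is a stable profile $M\in\bigcap_{s>2}G^s[-1,1]$ with $M'>0$ and the following property. For every $\sigma>2$, problem (1.2) with $u^0=0$, $u^1=g_\sigma(x)$ has no solution in $C^1([0,t_0];\mathcal H^{-N})$, for any $t_0>0$ and any $N$.*

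Call $M$ **tame** if $[-1,1]$ splits into finitely many intervals, on each of which $M$ is either constant or the restriction of a $G^2$ function on the closed interval with no flat point. A flat point is one where all derivatives of positive order vanish. Jumps and critical points are allowed, and every piecewise analytic profile is tame.

**Theorem 2 (the sharp replacement).** *Let $M\in L^\infty(I)$ be stable.*

*(a) For all $k\in\mathbb R$ and $t\ge0$,*

$$
\|\hat u(k,t)\|\le Ce^{C\sqrt{|k|t}}\big(\|\hat u^0(k)\|+t\|\hat u^1(k)\|\big).
$$

*Thus (1.2) is well posed locally in time for data of Gevrey class 2 in $x$, and globally for data of any Gevrey class $\sigma<2$.*

*(b) If $M$ is tame, the exponential can be replaced by $(1+|k|t)^N$ for some $N$. In particular (1.2) is weakly well posed, with polynomial growth in time.*

By Theorem 1, the exponent 2 is optimal both for the data in (a) and for the profile in (b).

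To compare (1.1) with (1.2), put $Jg(y)=\int_{-1}^yg$ and give (1.1) the data dictated by the model:

$$
\partial_t^ju_\varepsilon|_{t=0}=u^j,\qquad
\partial_t^jv_\varepsilon|_{t=0}=-\partial_xJ\big(u^j-\langle u^j\rangle\big),\qquad j=0,1. \tag{1.3}
$$

Modes of (1.1) proportional to $e^{ik(x-ct)}$ are governed by

$$
p'=\kappa^2(M-c)^2\xi,\qquad \xi'=\big((M-c)^{-2}-1\big)p,\qquad \xi(\pm1)=0, \tag{1.4}
$$

where $\kappa=\varepsilon|k|$. An **unstable Euler mode** is a nonzero solution with $\operatorname{Im}c>0$.

**Theorem 3 (the sonic threshold).** *Let $M\in C^2[-1,1]$, with $M''$ nowhere zero. Then (1.2) is weakly well posed, and the following alternative holds.*

*(a) If $M_+-M_-\le1$, there is no unstable Euler mode for any $\kappa>0$. For $0<\varepsilon\le1$, $t\ge0$ and $s\in\mathbb R$,*

$$
\|u_\varepsilon-u\|_{\mathcal H^s}+\|p_\varepsilon+\partial_x\langle u\rangle\|_{\mathcal H^s}
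\le C\varepsilon^2(1+t)^8\big(\|u^0\|_{\mathcal H^{s+11}}+\|u^1\|_{\mathcal H^{s+11}}\big).
$$

*(b) If $M_+-M_->1$, there is an unstable Euler mode for every sufficiently large $\kappa$ outside a countable set. Moreover, there are $h\in C_c^\infty(I)$ and $\gamma>0$ with the following property. For any $\sigma>1$, $t_0>0$ and $N$, the data $u^0=0$, $u^1=g_\sigma(x)h(y)$ give*

$$
\|u_\varepsilon\|_{L^2(0,t_0;\mathcal H^{-N})}\ge e^{\gamma t_0/\varepsilon}
\quad\text{for all small }\varepsilon .
$$

The absence of unstable modes in (a) is essentially the Blumen–Ripa criterion. The convergence theorem and the converse (b) are new. For example, Poiseuille flow $M=M_0(1-y^2)$ has no unstable Euler mode if and only if $|M_0|\le1$, and the thin-duct limit holds in exactly the same range. The exponents 8 and 11 are not optimized.

Throughout, $C$ and $\gamma$ are positive constants that may change from line to line, and $\mathbb C_+$ is the open upper half-plane.

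## 2. Preliminaries

As in [3], define a bounded operator on $L^2(I)^2$ by

$$
A(U_1,U_2)=\big(MU_1+U_2,\ \langle U_1\rangle+MU_2\big),\qquad T(\tau)=e^{-i\tau A}.
$$

After Fourier transformation in $x$, (1.2) is an ordinary differential equation in $L^2(I)$. Its solution is

$$
\hat u(k,t)=[T(kt)U^0]_1,\qquad U^0=\big(\hat u^0,\ ik^{-1}\hat u^1-M\hat u^0\big). \tag{2.1}
$$

Truncating in frequency shows that any solution in $C^1([0,t_0];\mathcal H^{-N})$ is given by (2.1). Since the off-diagonal block $T_{12}$ vanishes at $\tau=0$,

$$
\|\hat u(k,t)\|\le C\sup_{|\tau|\le|k|t}\|T(\tau)\|\,\big(\|\hat u^0\|+t\|\hat u^1\|\big). \tag{2.2}
$$

For nonreal $z$ with $D(z)\ne0$, put $r=(M-z)^{-1}$. Direct computation gives

$$
(A-z)^{-1}\binom{g_1}{g_2}=\binom{rg_1-r^2g_2}{rg_2}+\frac{\langle rg_1-r^2g_2\rangle}{D(z)}\binom{r^2}{-r}. \tag{2.3}
$$

Suppose that $M$ is stable. Let $R=\|A\|+1$ and $d(\eta)=\min_{|x|\le R}|D(x+i\eta)|$. Cauchy's formula on the rectangle with vertices $\pm R\pm i\eta$ yields

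$$
\|T(\tau)\|\le Ce^{\eta|\tau|}\eta^{-4}\big(1+d(\eta)^{-1}\big),\qquad 0<\eta\le1. \tag{2.4}
$$

In particular, $m(\tau)=\langle T_{12}(\tau)1\rangle$ grows subexponentially. By (2.3),

$$
\int_0^\infty e^{iz\tau}m(\tau)\,d\tau=i\Big(\frac1{D(z)}-1\Big),\qquad z\in\mathbb C_+. \tag{2.5}
$$

We also use the Cauchy transform

$$
\mathcal Cg(z)=\int_{\mathbb R}\frac{g(v)}{v-z}\,dv=i\sqrt{2\pi}\int_0^\infty e^{ikz}\hat g(k)\,dk,\qquad z\in\mathbb C_+.
$$

If $g\in H^{n+1}(\mathbb R)$, the second formula shows that $\mathcal Cg$ is $C^n$ on $\overline{\mathbb C_+}$, tends to zero at infinity, and satisfies

$$
|(\mathcal Cg)^{(n)}|\le C\|g^{(n)}\|_{H^1} \tag{2.6}
$$

with an absolute constant. For real $g$, we have $\operatorname{Im}\mathcal Cg=\pi g$ on $\mathbb R$.

## 3. Proof of Theorem 1

We prescribe the dispersion function first and recover the profile from it. The main ingredient is the singular inner function $e^{-i/z}$, which has no zero but is exponentially small as $z\to0$ along the positive imaginary axis. A second factor makes its boundary values smooth.

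**Lemma 4.** *There is a bounded, zero-free holomorphic function $B$ on $\mathbb C\setminus[-1,1]$ such that:*

1. *$B(\bar z)=\overline{B(z)}$, and $B(z)=1+O(z^{-3})$ at infinity;*
2. *$B|_{\mathbb C_+}$ extends continuously to $\overline{\mathbb C_+}$, with boundary values locally in $G^s$ for every $s>2$;*
3. *$|B(i\eta)|\le Ce^{-1/\eta}$ for $0<\eta\le1$.*

*Proof.* Using principal powers, define on $\mathbb C\setminus(-i[0,\infty))$

$$
\phi(z)=-\frac iz-\int_{2/3}^1(-iz)^{-\alpha}\,d\alpha .
$$

Fix $\beta\in(2/3,1)$. On $\overline{\mathbb C_+}$ we have $|\arg(-iz)|\le\pi/2$. Hence, for such $z$ with $0<|z|\le1$,

$$
\operatorname{Re}\phi(z)\le-\frac{\operatorname{Im}z}{|z|^2}-c_\beta|z|^{-\beta},\qquad
c_\beta=\int_\beta^1\cos\frac{\pi\alpha}2\,d\alpha>0. \tag{3.1}
$$

So $e^\phi$ is continuous on $\overline{\mathbb C_+}$, with value $0$ at the origin.

We have $|\phi'(z)|\le C|z|^{-2}$ for $|z|\le2$. Thus there is $\rho>0$ such that, for real $0<|v|\le1$, the bound $\operatorname{Re}\phi\le-\frac12c_\beta|v|^{-\beta}$ holds on the disc $|z-v|\le\rho|v|^{2-\beta}$. Cauchy's estimates give

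$$
|(e^\phi)^{(n)}(v)|\le n!\,\rho^{-n}|v|^{-(2-\beta)n}e^{-c_\beta|v|^{-\beta}/2}\le C^{n+1}n!^{2/\beta}.
$$

The middle expression tends to zero as $v\to0$. Since $\beta$ can be arbitrarily close to 1, $e^\phi|_{\mathbb R}$ is locally in $G^s$ for every $s>2$.

Next we make the function real outside $[-1,1]$. Choose a real $\chi\in G^2$, compactly supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. On $\mathbb R$, set

$$
f_0=\pi^{-1}(1-\chi)\operatorname{Im}\phi.
$$

For $|v|\ge\frac12$ we have $|\phi^{(n)}(v)|\le C^{n+1}n!\,|v|^{-2/3}$, so $\|f_0^{(n)}\|_{L^2}\le C^{n+1}n!^2$. By (2.6), $\mathcal Cf_0$ is bounded and has $G^2$ boundary values.

The function $\Lambda=\phi-\mathcal Cf_0$ has imaginary part $\chi\operatorname{Im}\phi$ on $\mathbb R\setminus\{0\}$. By Schwarz reflection it extends from $\mathbb C_+$ to $\mathbb C\setminus[-1,1]$. It vanishes at infinity, so

$$
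\Lambda(z)=\ell_1z^{-1}+\ell_2z^{-2}+O(z^{-3}),\qquad \ell_1,\ell_2\in\mathbb R.
$$

Choose a real $f_1\in G^2$, compactly supported in $(-1,1)$, with $\int f_1=\ell_1$ and $\int vf_1=\ell_2$. Then $B=\exp(\Lambda+\mathcal Cf_1)$ has properties 1 and 2. Property 3 follows from (3.1). ∎

**Construction of the profile.** The dispersion function of $\lambda y$ is $D_0(z)=1-(z^2-\lambda^2)^{-1}$, whose zeros are real. For $0<\delta<\lambda/2$, define

$$
D(z)=D_0(z)B(z/\delta).
$$

This function has no nonreal zero, and

$$
D(z)=1-z^{-2}+O(z^{-3})\ \text{ at infinity},\qquad
|D(i\eta)|\le Ce^{-\delta/\eta}\ \text{ for }0<\eta\le\delta. \tag{3.2}
$$

We show that it is the dispersion function of a profile. Set

$$
b_\pm=\frac{B(\pm\lambda/\delta)}{2\lambda},\qquad
h(v)=-\frac1\pi\operatorname{Im}D(v+i0)\quad(|v|\le\delta),
$$

and extend $h$ by zero. Then $h\in G^s$ for every $s>2$, and $h$ is bounded uniformly in $\delta$. Cauchy's formula gives

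$$
D(z)=1+\frac{b_-}{z+\lambda}-\frac{b_+}{z-\lambda}-\int\frac{h(v)}{v-z}\,dv. \tag{3.3}
$$

The coefficient of $z^{-1}$ vanishes by (3.2), so $b_+=b_-+\int h$. The function

$$
f(v)=b_-+\int_{-\lambda}^vh,\qquad |v|\le\lambda,
$$

therefore satisfies $f(\pm\lambda)=b_\pm$. Integration by parts turns (3.3) into

$$
D(z)=1-\int_{-\lambda}^{\lambda}\frac{f(v)}{(v-z)^2}\,dv.
$$

The coefficient of $z^{-2}$ gives $\int f=1$. Also $f=(2\lambda)^{-1}+O(\delta)$ uniformly, so $f>0$ for small $\delta$.

Define $M:[-1,1]\to[-\lambda,\lambda]$ by

$$
y=-1+2\int_{-\lambda}^{M(y)}f(v)\,dv.
$$

Then $d\mu=f\,dv$, so $M$ is stable with dispersion function $D$. Moreover $M\in G^s$ for every $s>2$, $M(-1)=-\lambda$, and $M'=1/(2f(M))=\lambda+O(\delta)$.

**Nonexistence.** For the data of Theorem 1, formula (2.1) gives

$$
\langle\hat u(k,t)\rangle=ik^{-1}m(kt)\hat g_\sigma(k).
$$

If $u(t)\in\mathcal H^{-N}$ at a single time $t>0$, then

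$$
\int_1^\infty|m(kt)|^2k^{-2N-2}e^{-4k^{1/\sigma}}dk<\infty.
$$

Since $\sigma>2$, the Cauchy–Schwarz inequality shows that $m(\tau)e^{-b\sqrt\tau}\in L^1(0,\infty)$ for every $b>0$. By (2.5),

$$
\Big|\frac1{D(i\eta)}-1\Big|\le C_b\sup_{\tau>0}e^{b\sqrt\tau-\eta\tau}=C_be^{b^2/(4\eta)}.
$$

For $b^2<4\delta$ this contradicts (3.2) as $\eta\to0$. ∎

## 4. Proof of Theorem 2

### Part (a)

Since $M$ is stable, $\log|D|$ is harmonic in $\mathbb C_+$. Also $|D(z)-1|\le(\operatorname{Im}z)^{-2}$.

Fix $x\in\mathbb R$ and $\rho<2$. On the circle $z=x+2i+\rho e^{i\theta}$ we have $\operatorname{Im}z\ge1+\sin\theta$. Thus $\log^+|D|$ is bounded there by the integrable function $\log(1+(1+\sin\theta)^{-2})$. At the centre, $|D|\ge3/4$. By the mean value property, the mean of $\log^-|D|$ over the circle is bounded by an absolute constant.

Apply Poisson's formula at $x+i\eta$ and let $\rho\uparrow2$. The upper bound for the Poisson kernel tends to $(4-\eta)/\eta$, so

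$$
|D(x+i\eta)|\ge e^{-C/\eta},\qquad 0<\eta\le1.
$$

Taking $\eta=(1+|\tau|)^{-1/2}$ in (2.4) gives $\|T(\tau)\|\le Ce^{C\sqrt{|\tau|}}$. Now use (2.2). ∎

### Part (b)

It suffices to show that each $c\in\mathbb R$ has a neighbourhood in which

$$
|D(z)|\ge\gamma|z-c|^{\ell},\qquad z\in\mathbb C_+, \tag{4.1}
$$

for some $\ell\ge0$. Compactness then gives $d(\eta)\ge\gamma\eta^\ell$ for some $\ell$, and we take $\eta=(1+|\tau|)^{-1}$ in (2.4). By translation, assume $c=0$.

**An asymptotic formula.** Let $g\in C_c^\infty([0,\infty))$ and let $n\ge1$ be an integer. Uniformly as $z\to0$ in $\mathbb C\setminus[0,\infty)$,

$$
\int_0^\infty\frac{g(w)\,dw}{(w^n-z)^2}=\big(\beta_ng(0)+o(1)\big)(-z)^{1/n-2},\qquad
\beta_n=\int_0^\infty\frac{ds}{(s^n+1)^2}. \tag{4.2}
$$

With $g$ replaced by the constant $g(0)$, the formula is exact, by scaling and analytic continuation. Write $z=\rho^n\omega$ with $|\omega|=1$. The error is

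$$
\rho^{1-2n}\int_0^\infty\frac{g(\rho s)-g(0)}{(s^n-\omega)^2}\,ds .
$$

Split this integral with a smooth cutoff around $s=1$. The part away from 1 tends to zero uniformly in $\omega$, by dominated convergence. In the part near 1, substitute $t=s^n$ and integrate by parts twice. The kernel becomes $\log(t-\omega)$, which is bounded in $L^1_{\rm loc}$ uniformly in $\omega$, while the numerator tends to zero in $C^2$. This proves (4.2).

On the closures of its nonconstant pieces, a tame $M$ has finitely many zeros, each of finite order. On each side of a zero of order $n$, it equals $\pm w^n$ in a smooth coordinate $w\ge0$. Up to a function holomorphic near 0, we therefore have

$$
1-D(z)=\frac{\mu(\{0\})}{z^2}+\sum_j\int_0^\infty\frac{g_j(w)\,dw}{(w^{n_j}\mp z)^2},\qquad g_j(0)>0, \tag{4.3}
$$

where the sum is finite and the sign depends on $j$.

**Case 1: there is an atom at 0, or some $n_j\ge2$.** If there is an atom, its term dominates. Otherwise let $n=\max n_j$. By (4.2), the leading term of (4.3) in $\mathbb C_+$ is

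$$
(\alpha_1+\alpha_2e^{-i\pi/n})z^{1/n-2},
$$

with $\alpha_1,\alpha_2\ge0$ not both zero. The coefficient is nonzero because $n\ge2$. In either situation $|D(z)|\to\infty$, so (4.1) holds.

If Case 1 does not occur, $\mu$ has a density $f$ near 0 that is $G^2$ on each closed side of 0.

**Case 2: $f$ or one of its derivatives jumps at 0.** Let $j$ be the least order with a jump. If $j=0$, formula (4.2) with $n=1$ gives $|D(z)|\ge\gamma/|z|$.

If $j\ge1$, write $f=\alpha v_+^j+\tilde f$ near 0, with $\alpha\neq0$ and $\tilde f\in H^{j+1}$. By (2.6), the contribution of $\tilde f$ to $D$ is $C^{j-1}$ up to the real axis. Computing the contribution of $v_+^j$ gives

$$
D(z)=P(z)+\alpha j\,z^{j-1}\log(-z)+o(|z|^{j-1}),
$$

where $P$ is a polynomial of degree at most $j-1$. If $P$ has a nonzero term of degree below $j-1$, its lowest term dominates. Otherwise the logarithmic term dominates. Again (4.1) holds.

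**Case 3: $f$ is $G^2$ across 0.** Take a $G^2$ cutoff $\chi$ with small support, equal to 1 near 0. Then $D+\mathcal C((\chi f)')$ is holomorphic near 0. By (2.6), $|D^{(n)}|\le C^{n+1}n!^2$ on a small closed upper half-disc. If some $D^{(n)}(0)$ is nonzero, Taylor's formula gives (4.1).

Otherwise Taylor's formula gives

$$
|D(z)|\le\inf_nC^{n+1}n!\,|z|^n\le Ce^{-\gamma/|z|}.
$$

We exclude this by the classical argument for Watson's uniqueness theorem. The function $1/|z|$ is not integrable on a small circle $|z-i\rho|=\rho$. So the mean of $\log|D|$ over that circle is $-\infty$. Subharmonicity forces $D(i\rho)=0$, contradicting stability. ∎

## 5. The Euler equations for a convex profile

We turn to Theorem 3. After reflecting $x$ if necessary, assume $M''>0$.

### The model is always well posed

Translate so that $M_-=0$. By convexity, $v\mapsto|\{M\le v\}|$ is concave on $[0,\infty)$. So $\mu$ has a nonincreasing density, and is a mixture of uniform distributions on intervals $[0,v]$. If $\nu$ is the mixing measure, then

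$$
zD(z)=z+\int\frac{d\nu(v)}{v-z}.
$$

Taking imaginary parts gives $|D(z)|\ge\operatorname{Im}z/|z|$ on $\mathbb C_+$. Thus $M$ is stable, and (2.4) gives

$$
\|T(\tau)\|\le C(1+|\tau|)^5. \tag{5.1}
$$

### Reduction to a first-order system

Fix $k\ne0$. Put $\tau=kt$, $\kappa=\varepsilon|k|$ and $L=M-i\partial_\tau$. From now on write

$$
(\hat u_\varepsilon,\hat v_\varepsilon,\hat p_\varepsilon)=(u,ik\xi,ikp).
$$

Then (1.1) reads

$$
L^2u+p=0,\qquad \kappa^2L^2\xi=p',\qquad p=-u-\xi',\qquad \xi(\pm1)=0. \tag{5.2}
$$

This is a bounded perturbation of the abstract wave equation for the closed form $\|u+\xi'\|^2$ on $L^2\times H_0^1$. The data (1.3) lie in the domain of its generator, so there is a unique strong solution.

Introduce the Eulerian velocities $a=Lu-M'\xi$ and $b=L\xi$. Then $V=(a,b,p)$ solves

$$
i\partial_\tau V=\mathcal AV,\qquad
\mathcal AV=\big(Ma+M'b+p,\ \ Mb-\kappa^{-2}p',\ \ Mp+a+b'\big). \tag{5.3}
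$$

On $L^2(I)^3$, with weight $\kappa^2$ on $b$ and domain $L^2\times H_0^1\times H^1$, the operator $\mathcal A$ is self-adjoint plus bounded. It therefore generates a group $e^{-i\tau\mathcal A}$.

Define the potential vorticity

$$
q=q(V)=a'+\kappa^2b-M'p.
$$

A direct computation gives $q(\mathcal AV)=Mq+M''b$. Hence, along the group and in the sense of distributions,

$$
q(\tau)=e^{-iM\tau}q(0)-i\int_0^\tau e^{-iM(\tau-s)}M''b(s)\,ds.
$$

The group thus restricts to a strongly continuous group on $X=H^1\times L^2\times L^2$, normed by

$$
\|V\|_X^2=\|a\|^2+\kappa^2\|b\|^2+\|p\|^2+\|q\|^2.
$$

On $X$, the domain of $\mathcal A$ is $H^1\times H_0^1\times H^1$. Eigenvectors below are taken in this domain.

### Conserved forms

For real $c$, write $w=M-c$. Define Hermitian forms on $X$ by

$$
\Pi[V]=\int_I 2\operatorname{Re}(p\bar a)+\frac{|q|^2}{M''},
$$

$$
E_c[V]=\int_I|p+wa|^2+(1-w^2)|a|^2+\kappa^2|b|^2+\frac{w}{M''}|q|^2. \tag{5.4}
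$$

These are the usual pseudomomentum and pseudoenergy; compare [16]. We polarize them linearly in the first argument. For $V$ in the domain and $V_1\in X$,

$$
\Pi[(\mathcal A-c)V,V_1]=E_c[V,V_1]. \tag{5.5}
$$

Indeed, the terms on the left that contain $b$ add up to

$$
\int b\,(-\bar a_1'+M'\bar p_1+\bar q_1)=\kappa^2\int b\,\bar b_1,
$$

and the other terms agree directly.

By (5.5), $\mathcal A$ is symmetric for $\Pi$ and for every $E_c$, and the group preserves these forms. The form $\Pi$ is nondegenerate, because $(a,p,q)$ ranges freely over $H^1\times L^2\times L^2$.

## 6. Proof of Theorem 3(a)

Take $c=M_-$, so that $0\le w\le1$, and write $E=E_c$. Every term in (5.4) is nonnegative. We claim that, with $C$ independent of $\kappa$,

$$
\|a\|+\|p\|\le C(1+\kappa)E[V]^{1/2},\qquad E[V]\le C\|V\|_X^2. \tag{6.1}
$$

The second bound is clear. For the first, $E$ controls $p+wa$ everywhere and controls $a$ on $\{w\le3/4\}$. On $\{w>1/2\}$ we use

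$$
a'+M'wa=q-\kappa^2b+M'(p+wa).
$$

The $L^2$ norm of the right side on this set is at most $C(1+\kappa)E[V]^{1/2}$. The set has at most two components, and each contains an interval where $w\le3/4$. Integrate the differential equation from a point of that interval, and average over the starting point. This proves (6.1).

Since $E$ is conserved, (6.1) excludes unstable Euler modes.

Let $u_*(\tau)=[T(\tau)U^0]_1$ be the model solution (2.1). Set

$$
\xi_*=-J(u_*-\langle u_*\rangle),\qquad p_*=-\langle u_*\rangle,\qquad \Phi=JL^2\xi_*.
$$

The triple $(u_*,\xi_*,p_*)$ satisfies all of (5.2) except the second equation. Denote exact minus model quantities by tildes. By (1.3), they vanish at $\tau=0$.

The corrected error $W=(\tilde a,\tilde b,\tilde p-\kappa^2\Phi)$ satisfies

$$
i\partial_\tau W=\mathcal AW+\kappa^2(\Phi,0,L\Phi),\qquad W(0)=-\kappa^2(0,0,\Phi(0)).
$$

Since $A$ is bounded, (5.1) gives

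$$
\|\Phi\|_{H^1}+\|L\Phi\|\le C(1+|\tau|)^5\|U^0\|.
$$

So the source and the initial value lie in $X$. Duhamel's formula, conservation of $E$ and (6.1) yield

$$
\|\tilde a\|+\|\tilde p\|\le C\kappa^2(1+\kappa)(1+|\tau|)^6\|U^0\|. \tag{6.2}
$$

It remains to recover the displacement. The third equation of (5.3) gives $L\tilde\xi=\tilde b=-J(L\tilde p+\tilde a)$. Therefore

$$
L(\tilde\xi+J\tilde p)=MJ\tilde p-J(M\tilde p+\tilde a),\qquad L\tilde u=\tilde a+M'\tilde\xi.
$$

Integrating these two transport equations from zero data gives

$$
\|\tilde u\|\le C\kappa^2(1+\kappa)(1+|\tau|)^8\|U^0\|. \tag{6.3}
$$

Finally,

$$
\kappa^2\|U^0\|\le C\varepsilon^2\big(k^2\|\hat u^0\|+|k|\,\|\hat u^1\|\big),
$$

while $\kappa\le|k|$ and $1+|\tau|\le(1+|k|)(1+t)$. The stated estimate follows from (6.2), (6.3) and Plancherel's theorem. ∎

## 7. Proof of Theorem 3(b)

We show that the conserved energy has a negative direction for which no real eigenvalue can account. Index arguments of this kind are a standard tool in Hamiltonian stability theory; see [12]. We use the following classical theorem [4, Ch. IX].

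**Pontryagin's theorem.** *Let $E$ be a bounded Hermitian form on a Hilbert space. Suppose that its representing operator is invertible and has a negative spectral subspace of finite dimension $n$. Then every bounded invertible operator preserving $E$ has an $n$-dimensional invariant subspace on which $E\le0$.*

### Real eigenvalues

Suppose $\mathcal AV=cV$ with $V\ne0$, and put $w=M-c$. Then $wq=-M''b$, so

$$
\xi:=b/w=-q/M''\in L^2,\qquad a=-p/w-M'\xi. \tag{7.1}
$$

The pair $(p,\xi)$ solves the differential equations (1.4) where $w\ne0$, and $\xi$ vanishes at each wall where $w\neq0$. In particular $p\not\equiv0$. Conversely, for nonreal $c$, a nonzero solution of (1.4) gives an eigenvector through (7.1).

**Lemma 5.** *An eigenvector has $\Pi[V]<0$ if $c<M_-$, and $\Pi[V]>0$ if $c>M_+$.*

*Proof.* Use (7.1) and (1.4), and integrate by parts twice:

$$
\begin{aligned}
\Pi[V]&=\int-\frac{2|p|^2}w-2M'\operatorname{Re}(p\bar\xi)+M''|\xi|^2\\
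&=\int-\frac{2|p|^2}{w}+2\Big(\frac1w\Big)'\operatorname{Re}(p\bar\xi)
=-2\int\Big(\kappa^2w|\xi|^2+\frac{|p|^2}{w^3}\Big).\qquad∎
\end{aligned}
$$

**Lemma 6.** *For all but countably many $\kappa>0$, the operator $\mathcal A$ has no eigenvalue in $[M_-,M_+]$.*

*Proof.* For $c\in[M_-,M_+]$, let $\Omega_c^\pm=\{y\in I:\pm(M-c)>0\}$. When this set is nonempty, consider the form

$$
Q^\pm_{c,\kappa}[\varphi]=\int_{\Omega_c^\pm}\frac{\kappa^{-2}|\varphi'|^2+|\varphi|^2}{(M-c)^2}.
$$

Its domain consists of the $\varphi\in H^1(I)$ that vanish outside $\Omega_c^\pm$ and make the integral finite. It is closed and densely defined in $L^2(\Omega_c^\pm)$, and its domain is compactly embedded. Let $\nu_n^\pm(c,\kappa)$ be its eigenvalues.

The domains are nested as $c$ varies, and they contain no nonzero constant. The min–max principle therefore gives:

* $\nu_n^+$ is nondecreasing in $c$, and $\nu_n^-$ is nonincreasing in $c$;
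* both are strictly decreasing in $\kappa$.

Now let $V$ be an eigenvector with eigenvalue $c\in[M_-,M_+]$.

*Step 1: the pressure solves the two auxiliary problems.* By (7.1) and (1.4), both $p/w$ and $p'/w$ are in $L^2$. Since $p$ is continuous and $w$ is Lipschitz, $p$ vanishes at the zeros of $w$. Hence $p^\pm=p\,1_{\Omega_c^\pm}$ is in the domain of $Q^\pm_{c,\kappa}$.

For $\varphi$ in that domain, on each component of $\Omega_c^\pm$,

$$
(\xi\bar\varphi)'=w^{-2}\big(\kappa^{-2}p'\bar\varphi'+p\bar\varphi\big)-p\bar\varphi\in L^1.
$$

So $\xi\bar\varphi$ has limits at the endpoints. At a wall where $w\neq0$, the limit is zero by the boundary condition. At a zero of $w$ it is also zero, because $\xi\bar\varphi/w$ is integrable and $1/w$ is not. Thus

$$
Q^\pm_{c,\kappa}[p^\pm,\varphi]=\int p^\pm\bar\varphi.
$$

If $p^\pm\ne0$, it follows that $\nu_n^\pm(c,\kappa)=1$ for some $n$.

*Step 2: if $M_-<c<M_+$, then both $p^+$ and $p^-$ are nonzero.* Let $y_0\in I$ be a zero of $w$. Then $M'(y_0)\neq0$. Suppose $p\equiv0$ on the adjacent interval on one side of $y_0$. There $\xi=a=0$ as well, so $a(y_0)=0$ by continuity.

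On the other side, (1.4) gives

$$
|p(y)|\le C|y-y_0|^2\Big|\int_{y_0}^y|\xi|\Big|,\qquad
|\xi'(y)|\le C\Big|\int_{y_0}^y|\xi|\Big|.
$$

The first bound and (7.1) show that $\xi(y)\to0$ as $y\to y_0$. The second bound and Gronwall's inequality then give $\xi=p=0$ near $y_0$. By uniqueness for (1.4), the vanishing propagates throughout $I$, a contradiction.

*Step 3: counting.* An eigenvalue $c\in(M_-,M_+)$ requires

$$
\nu_n^+(c,\kappa)=\nu_j^-(c,\kappa)=1
$$

for some $n,j$. Suppose that $(c_1,\kappa_1)$ and $(c_2,\kappa_2)$ satisfy this with the same $n,j$, and that $\kappa_1<\kappa_2$. If $c_2\le c_1$, then $\nu_n^+(c_2,\kappa_2)<1$. If $c_2\ge c_1$, then $\nu_j^-(c_2,\kappa_2)<1$. Both are impossible, so each pair $(n,j)$ allows at most one $\kappa$.

The eigenvalue $c=M_-$ requires $\nu_n^+(M_-,\kappa)=1$, which allows at most one $\kappa$ for each $n$. The case $c=M_+$ is the same, with $\nu_n^-$. ∎

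### Existence of unstable modes

Since $M_+-M_->1$, we can choose a nonzero real $a\in C_c^\infty(I)$ supported in $\{M>M_-+1\}$. For $c\in[M_--1,M_-)$, set

$$
p=-wa,\qquad b=-\kappa^{-2}(a'-M'p).
$$

Then $q=0$, and uniformly in these $c$,

$$
E_c[V]\le\int\big(1-(M-M_-)^2\big)a^2+C\kappa^{-2}.
$$

This is negative for all $\kappa\ge\kappa_0$, say. Fix such a $\kappa$ outside the exceptional set of Lemma 6.

For $c<M_-$, the form $E_c[V]+C\|a\|^2$ is coercive on $X$ when $C$ is large. The map $V\mapsto a$ is compact from $X$ to $L^2$. So the operator representing $E_c$ is positive definite plus compact. It has finite negative index, and it is invertible if it is injective.

Eigenvectors for distinct real eigenvalues are $E_{M_--1}$-orthogonal. By (5.5) and Lemma 5, those with eigenvalues in $(M_--1,M_-)$ are negative for this form. There are therefore only finitely many such eigenvalues. Choose $c_0\in(M_--1,M_-)$ above all of them. Then

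$$
\mathcal A\ \text{ has no eigenvalue in }[c_0,M_+]. \tag{7.2}
$$

The form $E_{c_0}$ is nondegenerate. Indeed, if $V$ lies in its kernel, (5.5) gives

$$
\Pi[e^{-i\tau\mathcal A}V_1,V]=e^{-ic_0\tau}\,\Pi[V_1,V]\quad\text{for all }V_1.
$$

Since $\Pi$ is invariant and nondegenerate, $e^{i\tau\mathcal A}V=e^{ic_0\tau}V$. Thus $V=0$ by (7.2).

For large $\rho$, the Cayley transform $(\mathcal A-i\rho)(\mathcal A+i\rho)^{-1}$ is bounded, invertible and preserves $E_{c_0}$. The negative index of $E_{c_0}$ is finite and at least one. Pontryagin's theorem therefore gives an eigenvector $V$ of the Cayley transform, and hence of $\mathcal A$, with $E_{c_0}[V]\le0$.

If its eigenvalue $c$ were real, (7.2) would give $c<c_0$ or $c>M_+$. In both cases Lemma 5 gives

$$
E_{c_0}[V]=(c-c_0)\Pi[V]>0,
$$

a contradiction. So $c$ is nonreal. Since $\mathcal A$ has real coefficients, $\bar c$ is also an eigenvalue. This proves that there is an unstable Euler mode.

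### Failure of the limit

It remains to show that data of the special form (1.3) excite the instability.

Let $V_c$ be an eigenvector with $\operatorname{Im}c<0$, normalized by $p_c(-1)=1$. Using (7.1) and integrating by parts,

$$
\Pi[V,V_c]=\int a\,\overline{w^{-2}p_c}-\kappa^2b\,\overline{\xi_c}-p\,\overline{w^{-1}p_c}. \tag{7.3}
$$

This functional of $V$ is bounded on $L^2(I)^3$. For real $\theta\in C_c^\infty(I)$, it gives

$$
\Pi[(-\theta',\theta,0),V_c]=-2\int\theta\,M'\,\overline{w^{-3}p_c}.
$$

Choose $\theta$ so that this is nonzero.

Let $(p,\xi)$ solve the differential equations (1.4) with $(p,\xi)(-1)=(1,0)$. The value $\xi(1)$ is holomorphic in $c$ in the lower half-plane and continuous in $\kappa$. It is not identically zero, since the spectrum of $\mathcal A$ lies in a horizontal strip. By Hurwitz's theorem, the eigenvalue persists for all $\kappa$ in a compact interval $\mathcal K\subset(0,\infty)$ of positive length. After shrinking $\mathcal K$, the eigenvalues and the functionals (7.3) are uniformly bounded, and

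$$
\operatorname{Im}c\le-\gamma,\qquad |\Pi[(-\theta',\theta,0),V_c]|\ge\gamma .
$$

Take $h=-\theta'$. The data (1.3) then give $V(0)=-ik^{-1}\hat g_\sigma(k)(-\theta',\theta,0)$. For $\varepsilon k\in\mathcal K$, invariance of $\Pi$ yields

$$
\Pi[V(\tau),V_c]=e^{-i\bar c\tau}\,\Pi[V(0),V_c]. \tag{7.4}
$$

By (5.2), $p=-L^2u$ and $\xi=-J(u+p)$. Hence $V=\sum_{j=0}^3B_j\partial_\tau^ju$ in the sense of distributions in $\tau$, where the $B_j:L^2\to(L^2)^3$ are fixed bounded operators.

Choose $\psi\in C_c^\infty(0,1)$ with integral 1. Multiply (7.4) by $\psi(\tau-\tau_0)e^{i\bar c(\tau-\tau_0)}$ and integrate by parts in $\tau$. For $\tau_0\geq0$ this gives

$$
\int_{\tau_0}^{\tau_0+1}\|u(\tau)\|^2d\tau\ge C^{-1}k^{-2}|\hat g_\sigma(k)|^2e^{2\gamma\tau_0}.
$$

Take $\tau_0=kt_0-1$ and integrate over $k\in\mathcal K/\varepsilon$. For small $\varepsilon$,

$$
\|u_\varepsilon\|^2_{L^2(0,t_0;\mathcal H^{-N})}\ge
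C^{-1}\int_{\mathcal K/\varepsilon}k^{-2N-3}\exp\big(2\gamma kt_0-4k^{1/\sigma}\big)\,dk .
$$

Since $\sigma>1$, this proves the stated lower bound, after decreasing $\gamma$. ∎
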